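\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dtr}{dtr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

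\title[The Gelfand--Kirillov problem for affine $\mc W$-algebras]
{The Gelfand--Kirillov problem for classical affine $\mc W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the classical affine $\mc W$-algebra $\mc W(\mf g,f)$ has the same field of fractions as the tensor product of the principal $\mc W$-algebra and a $\beta\gamma$-system. This happens exactly when $\mf g$ is of type $A$, or $f$ is principal, or $\mf g$ is of type $B$ and $f$ is subregular. In all other cases no invertible rational differential substitution, even after adding free fields, makes the Hamiltonian operator depend on only $\operatorname{rank}\mf g$ differential parameters. In particular, the analogue of the Gelfand--Kirillov conjecture for affine Poisson vertex algebras of non-zero level holds only in type $A$.
\end{abstract}

\maketitle
\tableofcontents

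\section{Introduction}\label{sec:1}

In this paper we solve the Gelfand--Kirillov problem for the Poisson vertex algebras (PVA) obtained by Drinfeld--Sokolov reduction \cite{DS85}, for all simple Lie algebras and all nilpotent elements.

Gelfand and Kirillov \cite{GK66} conjectured that the skew field of fractions of the enveloping algebra of an algebraic Lie algebra is a Weyl field over a purely transcendental center, and they proved this for $\mf{sl}_N$. Counterexamples were found in \cite{AOV96}. Premet \cite{Pre10}, using the non-rationality theorem of \cite{CKPR11}, disproved the conjecture for the simple Lie algebras outside types $A$, $C$ and $G_2$; see also the recent preprint \cite{GKR}. For finite $\mc W$-algebras it was proved in type $A$ in \cite{FMO10}, and the minimal nilpotent case was related to that of enveloping algebras in \cite{Pet15}.

Let $\mf g$ be a simple Lie algebra of rank $r$ and let $f\in\mf g$ be nilpotent. The classical affine $\mc W$-algebra $\mc W(\mf g,f)$ is a PVA of differential polynomials in $\dim\mf g^f$ variables. For $f=0$ it is the affine PVA, and for principal $f$ we denote it by $\mc W(\mf g)$. The affine counterpart of the Weyl algebra is the $\beta\gamma$-system $\mc B_n$, the algebra of differential polynomials in $\beta_i,\gamma_i$, $1\leq i\leq n$, with
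\begin{equation}\label{eq:bg}
\{{\beta_i}_\lambda\gamma_j\}=\delta_{ij}\,,\qquad
\{{\beta_i}_\lambda\beta_j\}=\{{\gamma_i}_\lambda\gamma_j\}=0\,,
\end{equation}
and the counterpart of the center is $\mc W(\mf g)$. The problem is then to decide whether there is an isomorphism of PVA
\begin{equation}\label{eq:GK}
\Frac\mc W(\mf g,f)\simeq\Frac\big(\mc W(\mf g)\otimes\mc B_n\big)\,,
\qquad 2n=\dim\mf g^f-r\,.
\end{equation}

This is also the birational form of the problem of inverse Hamiltonian reduction, which asks for an embedding of a $\mc W$-algebra in the product of the $\mc W$-algebra of a larger orbit and free fields. For quantum $\mc W$-algebras such embeddings were constructed for $\mf{sl}_2$ in \cite{Sem94,Ada19}, for subregular and hook type nilpotents of $\mf{sl}_N$ in \cite{Feh21,Feh23}, for all nilpotents of type $A$ at generic level in \cite{BN25}, for the subregular nilpotent of type $B$ in \cite{FN23}, and for some further pairs of orbits of classical type in \cite{FKN24}. They are expected to exist more generally \cite{Feh23}. We know of no published result which excludes \eqref{eq:GK} for any pair $(\mf g,f)$.

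Our main result, Theorem \ref{thm:main}, says that \eqref{eq:GK} holds if and only if
\begin{equation}\label{eq:list}
\begin{gathered}
\mf g\text{ is of type }A\,,\quad\text{or}\quad f\text{ is principal}\,,\\
\text{or}\quad\mf g\text{ is of type }B\text{ and }f\text{ is subregular}\,.
\end{gathered}
\end{equation}
The ``if'' part is a classical birational counterpart of the embeddings of \cite{BN25,FN23}, and we prove it directly in Section \ref{sec:3}. The main contribution is the ``only if'' part, which we prove in a stronger form. One may add arbitrary free fields to both sides of \eqref{eq:GK}, and replace $\mc W(\mf g)$ by any PVA of differential transcendence degree $r$. One may even drop the tensor decomposition, and ask only that the coefficients of the Hamiltonian operator depend on $r$ differential parameters.

The finite-dimensional counterexamples do not settle this question. A differential substitution can have a denominator, such as $u'$, which vanishes on all constant loops, so it need not induce any map of Slodowy slices. Moreover, $\mc W(\mf g)$ is not central in the right-hand side of \eqref{eq:GK}, so its position in the left-hand side is not known in advance.

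The first step of the proof is to attach to a PVA the cokernel of its Hamiltonian operator. This differential module is a birational invariant. The Hamiltonian operator of $\mc W(\mf g,f)$ is a quasideterminant of
\begin{equation}\label{eq:nabla}
\nabla=\partial+\ad x\,,
\end{equation}
where $x$ is the generic point of the Slodowy slice $S$. It follows that the cokernel is the connection \eqref{eq:nabla} itself, and that \eqref{eq:GK} forces this connection to be defined over a small differential subfield, see Section \ref{sec:4}. (For systems with general matrix coefficients, the size of such subfields was studied by Tsui \cite{Tsu22}.)

The second step is to take a quasi-classical limit of this subfield. It produces special rational sections of the root line bundles $\mc L_\alpha$ on the Weyl group cover $X$ of the regular semisimple part of $S$. Their divisors show that
\begin{equation}\label{eq:pic}
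[\mc L_\alpha]\in(1-w)\Pic X
\end{equation}
for every root $\alpha$ and every element $w$ of the Weyl group with $w\alpha=-\alpha$, see Section \ref{sec:5}. The use of divisors as a permutation module for a Galois group is familiar from rationality problems, cf.\ \cite{CKPR11}.

The third step, in Section \ref{sec:6}, is to evaluate \eqref{eq:pic} on a line in a Springer fiber. Outside the list \eqref{eq:list}, this would make an odd Cartan integer even. Section \ref{sec:7} illustrates the result for $\mf{sl}_2$ and $\mf{so}_5$.

We work over $\mb C$. All fields contain $\mb C$, and all homomorphisms are $\mb C$-linear. We count $\mf{so}_3$ and $\mf{so}_6$ as type $A$, and $\mf{sp}_4$ as type $B$.

\section{Poisson vertex algebras and classical $\mc W$-algebras}\label{sec:2}

\subsection{Poisson vertex algebras and their fields of fractions}

We write $\mb C\{u_1,\dots,u_\ell\}$ for the algebra of differential polynomials, $\mb C\langle u_1,\dots,u_\ell\rangle$ for its field of fractions, and $\dtr K$ for the differential transcendence degree of a differential field $K$ over $\mb C$.

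For the axioms of a PVA we refer to \cite{BDSK09}. The \emph{modes} $a_{(j)}$, $j\geq0$, of an element $a$ are the derivations defined by $\{a_\lambda b\}=\sum_j\frac{\lambda^j}{j!}a_{(j)}b$. Let $H_a(b)=\sum_j\frac1{j!}(a_{(j)}b)\partial^j$ be the differential operator with symbol $\{a_\lambda b\}$. In this notation sesquilinearity and the Leibniz rules read
\begin{equation}\label{eq:rules}
\begin{aligned}
H_a(\partial b)&=\partial\circ H_a(b)\,,&\qquad H_a(bc)&=bH_a(c)+cH_a(b)\,,\\
H_{\partial a}&=-H_a\circ\partial\,,& H_{ab}&=H_a\circ b+H_b\circ a\,.
\end{aligned}
\end{equation}
The \emph{Hamiltonian operator} of a PVA structure on $\mb C\langle u_1,\dots,u_\ell\rangle$ is the matrix $H$ with entries $H_{ij}=H_{u_j}(u_i)$.

If a PVA $\mc V$ is a domain, its $\lambda$-bracket extends uniquely to $\Frac\mc V$. For two such PVA we put $\mc V_1\boxtimes\mc V_2=\Frac(\mc V_1\otimes\mc V_2)$. A \emph{free field algebra} is a PVA $\mb C\{y_1,\dots,y_m\}$, $m\geq0$, whose Hamiltonian operator has constant coefficients. Examples are $\mc B_n$, the Heisenberg PVA, and the PVA with zero $\lambda$-bracket.

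\subsection{Hamiltonian reduction}

Fix a non-zero invariant bilinear form $(\cdot|\cdot)$ on $\mf g$; its normalization is the level. The affine PVA is $\mc V(\mf g)=S(\mb C[\partial]\otimes\mf g)$ with
$$
\{a_\lambda b\}=[a,b]+(a|b)\lambda\,,\qquad a,b\in\mf g\,.
$$
We have $[a_{(i)},b_{(j)}]=[a,b]_{(i+j)}$ for $a,b\in\mf g$. The derivation $a_{(j)}$ is locally nilpotent if $j\geq1$ or if $a$ is nilpotent.

Call $(\mf n,\chi)$ an \emph{admissible pair} if $\mf n\subset\mf g$ is a subalgebra consisting of nilpotent elements and $\chi\in\mf n^*$ vanishes on $[\mf n,\mf n]$. Let $I$ be the differential ideal of $\mc V(\mf g)$ generated by the elements $a-\chi(a)$, $a\in\mf n$. It is stable under the modes of $\mf n$, and we let
$$
\mc W(\mf n,\chi)=(\mc V(\mf g)/I)^{\mf n}\,.
$$
Here and below, a superscript of this kind denotes the joint kernel of all the corresponding modes. This is a PVA, whose $\lambda$-bracket is computed on representatives in $\mc V(\mf g)$, cf.\ \cite{DSKV13}.

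\subsection{Classical $\mc W$-algebras}

Include $f$ in an $\mf{sl}_2$-triple $(e,h,f)$, which is zero if $f=0$, and let $\mf g_j$ be the $j$-eigenspace of $\ad h$. Let $S=f+\mf g^e$. Choose a basis $e_1,\dots,e_\ell$ of $\mf g^e$ with $e_i\in\mf g_{j_i}$, and put
$$
x=f+\textstyle\sum_i q_ie_i\,\in\,\mf g\otimes\mb C\{q_1,\dots,q_\ell\}\,.
$$
Write $\nabla=\partial+\ad x$ in block form $(\nabla_{ab})_{a,b=1,2}$, as an operator from $\mf g^f\oplus[e,\mf g]$ to $\mf g^e\oplus[f,\mf g]$. The block $\nabla_{22}$ is the sum of the isomorphism $\ad f$ and of terms of higher $\ad h$-degree. Hence it has an inverse which is a matrix differential operator. Let
\begin{equation}\label{eq:H}
H=\nabla_{11}-\nabla_{12}\circ\nabla_{22}^{-1}\circ\nabla_{21}\,.
\end{equation}
This is a generalized quasideterminant of $\nabla$, in the sense of \cite[Sec.~4]{DSKV16}. We identify $\mf g^f$ with the dual of $\mf g^e$. The following is the equivalence of the Dirac and Drinfeld--Sokolov reductions.

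\begin{theorem}[\cite{Din14}, see also \cite{FORTW92}]\label{thm:dinar}
\leavevmode
\begin{enumerate}[(a)]
\item The PVA $\mc W(\mf g,f)$ is $\mb C\{q_1,\dots,q_\ell\}$ with the Hamiltonian operator \eqref{eq:H}.
\item Let $\mf g=\bigoplus_{j\in\mb Z}\mf g(j)$ be an even good grading for $f$, that is, a grading with $f\in\mf g(-1)$ and $\dim\mf g(0)=\dim\mf g^f$. Then $\mc W(\mf g,f)\simeq\mc W(\mf n,\chi)$ for $\mf n=\bigoplus_{j>0}\mf g(j)$ and $\chi=(f|\cdot)$.
\end{enumerate}
\end{theorem}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\mf g$ be a simple Lie algebra of rank $r$ and let $f\in\mf g$ be nilpotent. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Frac\mc W(\mf g,f)\simeq\mc W(\mf g)\boxtimes\mc B_n$, where $2n=\dim\mf g^f-r$;
\item $\mc W(\mf g,f)\boxtimes\mc F\simeq Z\boxtimes\mc F'$ for some free field algebras $\mc F,\mc F'$ and some PVA $Z$ which is a field with $\dtr Z\leq r$;
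\item for some free field algebra $\mc F$, the field $\mc W(\mf g,f)\boxtimes\mc F$ has differentially independent generators in which all coefficients of the Hamiltonian operator lie in a differential subfield $Z$ with $\dtr Z\leq r$;
\item the pair $(\mf g,f)$ is in the list \eqref{eq:list}.
\end{enumerate}
Moreover, for no pair $(\mf g,f)$ can (ii) or (iii) hold with $\dtr Z<r$.
\end{theorem}

\begin{corollary}
The field $\Frac\mc V(\mf g)$ is isomorphic to $\mc W(\mf g)\boxtimes\mc B_n$ for some $n$ if and only if $\mf g$ is of type $A$.
\end{corollary}

\begin{remark}
The theorem concerns isomorphisms of fields. It does not exclude an embedding of $\Frac\mc W(\mf g,f)$ as a proper subfield of $\mc W(\mf g)\boxtimes\mc B_n$. It makes no assertion about level zero, or about quantum $\mc W$-algebras at a fixed level.
\end{remark}

The proof is completed at the end of Section \ref{sec:6}.

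\section{Splitting off $\beta\gamma$-systems}\label{sec:3}

In this section we prove the following.

\begin{theorem}\label{thm:positive}
If $(\mf g,f)$ is in the list \eqref{eq:list}, then \eqref{eq:GK} holds.
\end{theorem}

We change the admissible pair one dimension at a time. This is a form of reduction by stages \cite{MR97,GJ24}, and Corollary \ref{cor:exchange} is a PVA version of the exchange of roots used for Whittaker models \cite{GRS11}.

\subsection{Elementary extensions of an admissible pair}

We use the standard slice lemma. Let $\delta_0,\delta_1,\dots$ be commuting locally nilpotent derivations of a commutative $\mb C$-algebra, such that each element is killed by all but finitely many of them. If there are elements $s_j$ with $\delta_is_j=\delta_{ij}$, then the algebra is the polynomial ring in the $s_j$ over the joint kernel of the $\delta_i$.

\begin{lemma}\label{lem:split}
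Let $(\mf n,\chi)$ and $(\mf n',\chi')$ be admissible pairs with $\mf n'=\mf n\oplus\mb Cu$ and $\chi'|_{\mf n}=\chi$. Let $y\in\mf g$ satisfy $[y,\mf n]\subset\ker\chi$ and one of the following conditions:
\begin{enumerate}[(A)]
\item $\ad y$ is diagonalizable with integer eigenvalues, $[y,u]=u$ and $\chi'(u)=1$;
\item $y$ is nilpotent, $[y,u]\in\mf n$ and $\chi([y,u])=1$.
\end{enumerate}
Then $\Frac\mc W(\mf n,\chi)\simeq\mc W(\mf n',\chi')\boxtimes\mc B_1$. In case (B), $\mc W(\mf n',\chi')$ is isomorphic to the centralizer of $u$ and $y$ in $\mc W(\mf n,\chi)$.
\end{lemma}

\begin{proof}
A subalgebra of codimension one in a nilpotent Lie algebra is an ideal, so $[u,\mf n]\subset\ker\chi$. The subalgebra $\mb Cy+\mf n'$ is solvable, so it lies in a Borel subalgebra, and $(y|\mf n')=(u|\mf n')=0$. Hence the modes of $u$ and $y$ act on $\mc V(\mf g)/I$, and the images of $u,y$ belong to $\mc W(\mf n,\chi)$.

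In case (A) put
$$
R=(\mc V(\mf g)/I)[u^{-1}]\,,\qquad U=\mb C\{u\}[u^{-1}]\,,\qquad
p=\frac yu-\frac{(y|y)}2\,\frac{u'}{u^2}\,.
$$
In case (B) put $R=\mc V(\mf g)/I$, $U=\mb C\{u\}$ and $p=y$. In both cases, the following relations hold in $R^{\mf n}$:
$$
\{u_\lambda u\}=\{p_\lambda p\}=0\,,\qquad\{p_\lambda u\}=1\,.
$$
In case (B) this is immediate. In case (A) we have $\{y_\lambda u\}=u$ and $\{y_\lambda\, u'/u\}=\lambda$. Thus $\tilde y=up$ satisfies $\{\tilde y_\lambda\tilde y\}=0$ and $\{\tilde y_\lambda u\}=u$, and the relations follow by the Leibniz rules.

If $R_1\subset R$ is a subalgebra containing $U$ and stable under the modes of $y$, then
\begin{equation}\label{eq:ysplit}
R_1=R_1^y\otimes U\,.
\end{equation}
In case (B) this is the slice lemma for $y_{(j)}$ and $u^{(j)}/j!$, $j\geq0$. In case (A) apply the slice lemma to $y_{(j)}$ and $\partial^{j-1}(u'/u)/j!$, $j\geq1$. The joint kernel is $\mb Z$-graded by $y_{(0)}$ and contains the unit $u$ of degree $1$, so it equals $R_1^y[u^{\pm1}]$. This gives \eqref{eq:ysplit}.

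The slice lemma for the modes of $u$ gives $R^{\mf n}=R^{\mf n'}\otimes\mb C\{p\}$. Since $[y,\mf n']\subset\mf n'$, we may take $R_1=R^{\mf n'}$ in \eqref{eq:ysplit}. We obtain a decomposition of PVA
$$
R^{\mf n}=\mc V_0\otimes\big(U\otimes\mb C\{p\}\big)\,,
$$
where $\mc V_0=R^{\mf n'}\cap R^y$ is the centralizer of $u$ and $y$ in $R^{\mf n}$. The second factor has the same field of fractions as $\mc B_1$, and $R^{\mf n}$ has the same field of fractions as $\mc W(\mf n,\chi)$.

It remains to identify $\mc V_0$. Let $\pi:R\to R'$ be the quotient by the differential ideal generated by $u-\chi'(u)$, so that $\mc W(\mf n',\chi')=(R')^{\mf n'}$. The map $\pi$ commutes with the modes of $\mf n'$, and by \eqref{eq:ysplit} it maps $R^y$ isomorphically onto $R'$. Suppose that $v\in R^y$ and $\pi(v)\in(R')^{\mf n'}$. The span of the elements $a_{(j)}v$, with $a\in\mf n'$ and $j\geq0$, is finite-dimensional, lies in $\ker\pi$, and is stable under the modes of $y$. If it were non-zero, it would contain a common eigenvector of these modes. Such an eigenvector has the form $u^kv_0$ with $0\neq v_0\in R^y$, where $k=0$ in case (B), so it is not in $\ker\pi$. Hence $v\in\mc V_0$.

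Thus $\pi$ maps $\mc V_0$ bijectively onto $\mc W(\mf n',\chi')$. It preserves $\lambda$-brackets, since both can be computed on the same representatives in $\mc V(\mf g)$, localized at $u$ in case (A).
\end{proof}

\begin{corollary}\label{cor:exchange}
Let $(\mf n\oplus\mb Cu,\chi')$ and $(\mf n\oplus\mb Cy,\chi'')$ be admissible pairs extending an admissible pair $(\mf n,\chi)$. If $[y,u]\in\mf n$ and $\chi([y,u])\neq0$, then
$$
\mc W(\mf n\oplus\mb Cu,\chi')\simeq\mc W(\mf n\oplus\mb Cy,\chi'')\,.
$$
\end{corollary}

\begin{proof}
After rescaling, case (B) of Lemma \ref{lem:split} applies to both extensions. Both PVA are isomorphic to the centralizer of $u$ and $y$ in $\mc W(\mf n,\chi)$.
\end{proof}

\subsection{Types $A$ and $B$}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
For principal $f$ there is nothing to prove. The value of $n$ in \eqref{eq:GK} is forced by differential transcendence degrees, so we do not keep track of it.

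Let $\mf g$ be of type $B_r$, with simple roots $\alpha_1,\dots,\alpha_r$ in the usual order, $\alpha_r$ being short. The sum $f$ of root vectors for $-\alpha_2,\dots,-\alpha_r$ has Jordan type $(2r-1,1,1)$, so it is subregular. Give $\alpha_1$ degree $0$ and the other simple roots degree $1$. Then $\dim\mf g(0)=r+2=\dim\mf g^f$, and Theorem \ref{thm:dinar}(b) applies. Use Lemma \ref{lem:split}(A), taking for $u$ a root vector for $\alpha_1$ and for $y$ the first fundamental coweight. The pair $(\mf n',\chi')$ is the one defining $\mc W(\mf g)$, which proves \eqref{eq:GK}.

Now let $\mf g=\mf{sl}_N$, and let $f$ have Jordan blocks of sizes $p_1\geq p_2\geq\cdots$. Draw them as towers of boxes standing on a common floor, and let $\hgt i$ be the height of the box $i$. Number the boxes as follows. The boxes $1,\dots,p_1$ form the first tower, from top to bottom. The others follow in order of increasing height, and among boxes of equal height those in shorter towers come first. Write $i\downarrow j$ if $j$ is directly beneath $i$. For $1\leq s\leq N$ put
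$$
\mf n_s=\langle E_{ij}\mid i<j,\ i<s\rangle\oplus
\langle E_{ij}\mid i\geq s,\ j>s,\ \hgt i>\hgt j\rangle\,.
$$
Let $\chi_s$ be $1$ on the matrix units $E_{i,i+1}$ of the first summand and on the matrix units $E_{ij}$, $i\downarrow j$, of the second, and $0$ on the other matrix units. By Theorem \ref{thm:dinar}(b), applied to the grading by height and to the principal grading,
$$
\mc W(\mf n_1,\chi_1)\simeq\mc W(\mf g,f)\,,\qquad \mc W(\mf n_N,\chi_N)\simeq\mc W(\mf g)\,.
$$
It suffices to pass from $s$ to $s+1$ by Lemma \ref{lem:split} and Corollary \ref{cor:exchange}.

Fix $s<N$ and let $J=\{s+1,\dots,N\}$. Consider disjoint subsets $D,D'\subset J$ with the following properties. Together with a box, $D$ contains all boxes of $J$ of smaller height, and $D'$ contains all boxes of $J$ of larger height. All boxes of $D'$ are higher than $s+1$. Let $\mf n(D,D')$ be spanned by
\begin{gather*}
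E_{ij}\ \ (i<j,\ i<s)\,,\qquad E_{sj}\ \ (j\in D)\,,\qquad E_{i,s+1}\ \ (i\in D')\,,\\
E_{ij}\ \ (i>s,\ j>s+1,\ \hgt i>\hgt j)\,.
\end{gather*}
Among these matrix units, let $\chi$ be $1$ on the $E_{i,i+1}$ with $i\leq s$ and on the $E_{ij}$ with $i,j\in J$, $i\downarrow j$, and $0$ on the rest. The pairs $(i,j)$ which occur form a strict partial order, and $\chi$ is non-zero only on covering relations. (For $(s,s+1)$ this uses $D\cap D'=\emptyset$.) So $(\mf n(D,D'),\chi)$ is admissible.

Put $D_1=\{j\in J\mid\hgt j\leq\hgt(s+1)\}$ and $D_1'=J\setminus D_1$. With the characters understood, we have
$$
\mf n_s=\begin{cases}\mf n(D_1,D_1')&\text{if }s<p_1\,,\\ \mf n(\emptyset,D_1')&\text{if }s\geq p_1\,,\end{cases}
\qquad\qquad\mf n_{s+1}=\mf n(J,\emptyset)\,.
$$

Suppose first that $s\geq p_1$. Then $D_1$ consists of the boxes of minimal height in $J$. We pass from $\mf n(\emptyset,D_1')$ to $\mf n(\{s+1\},D_1')$ by Lemma \ref{lem:split}(A), with $u=E_{s,s+1}$ and $y=\sum_{i\leq s}E_{ii}-\frac sN\mathrm{Id}$. Indeed, $[y,\mf n_s]$ is spanned by matrix units $E_{ij}$ with $i<s<j$, and $\chi$ vanishes on them.

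Next we add the other boxes $j\in D_1$ to $D$, one at a time. Let $i_0=s+1,i_1,\dots,i_k$ be the boxes from $s+1$ to the top of its tower, and let $j_0=j,j_1,\dots,j_k$ be the boxes of the same heights in the tower of $j$. These exist by our numbering, and all of them lie in $J$. Take
$$
u=E_{sj}\,,\qquad y=-\textstyle\sum_{a=0}^kE_{j_ai_a}\,.
$$
Then $y^2=0$ and $[y,u]=E_{s,s+1}$. We check that $[y,\mf n(D,D_1')]\subset\ker\chi$. The bracket of $y$ with $E_{ab}$, $a<s$, is a combination of matrix units $E_{ac}$ with $c>s$. The element $y$ commutes with $E_{sb}$ for $b\in D$. On the span of the remaining matrix units, $\chi$ is the trace pairing with $F=\sum E_{ba}$, the sum being over $a,b\in J$ with $a\downarrow b$. This span is stable under $\ad y$, and $[y,F]=0$. So Lemma \ref{lem:split}(B) applies, and we arrive at $\mf n(D_1,D_1')$.

Finally, for any $s$, move the boxes $i\in D_1'$ from $D'$ to $D$, one at a time, in order of increasing height. Each move is an instance of Corollary \ref{cor:exchange}, with $\mf n=\mf n(D,D'\setminus\{i\})$, $u=E_{si}$ and $y=E_{i,s+1}$, because $[u,y]=E_{s,s+1}$. We arrive at $\mf n_{s+1}$.
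\end{proof}

\section{The cokernel of a Hamiltonian operator}\label{sec:4}

\subsection{A birational invariant}

Let $K$ be a differential field. A right $K[\partial]$-module is the same as a $K$-vector space with a connection, given by $\nabla v=-v\partial$. The ring $K[\partial]$ is a left and right principal ideal domain. Every finitely generated module is the direct sum of a free module and of its torsion submodule, which is finite-dimensional over $K$. For a differential field extension $K\subset L$ we denote extension of scalars by $M\mapsto M_L$. It commutes with taking the torsion submodule.

\begin{definition}
Let $K$ be a PVA which is a field, and let $T(K)$ be the right $K[\partial]$-module of $\mb C$-linear maps $D:K\to K[\partial]$ such that $D(ab)=aD(b)+bD(a)$ and $D(\partial a)=\partial\circ D(a)$. The \emph{cokernel} of $K$ is
$$
M(K)=T(K)\Big/\sum_{a\in K}H_a\circ K[\partial]\,.
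$$
\end{definition}

\begin{proposition}\label{prop:coker}
\leavevmode
\begin{enumerate}[(a)]
\item If $K=\mb C\langle u_1,\dots,u_\ell\rangle$ has Hamiltonian operator $H$, then $M(K)$ is the quotient $K[\partial]^\ell/H\,K[\partial]^\ell$.
\item If $L=K_1\boxtimes K_2$ is a finitely generated differential field, then $M(K_1)$ and $M(K_2)$ are finitely generated, and $M(L)=M(K_1)_L\oplus M(K_2)_L$.
\item If $K=\Frac\mc W(\mf g,f)$, then $M(K)$ is $\mf g_K=\mf g\otimes K$ with the connection $\nabla=\partial+\ad x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:rules}, in the definition of $M(K)$ it is enough to let $a$ run over generators of the differential field $K$. In (a), an element of $T(K)$ is given by its values on the $u_i$, which are arbitrary. This proves (a).

We have $T(K)=\Hom_{K[\partial]}(\Omega_K,K[\partial])$, where $\Omega_K$ is the left $K[\partial]$-module of K\"ahler differentials. In (b), the module $\Omega_L=(\Omega_{K_1})_L\oplus(\Omega_{K_2})_L$ is finitely generated, hence so are the $\Omega_{K_i}$. Writing each of them as the sum of a free and a torsion module, we see that $T(K_i)$ is finitely generated and that $T(L)=T(K_1)_L\oplus T(K_2)_L$. For $a\in K_i$ the element $H_a$ lies in the $i$-th summand. This proves (b).

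Since $\nabla_{22}$ is invertible over $K[\partial]$, invertible block row and column operations transform $\nabla$ into the block diagonal matrix with blocks \eqref{eq:H} and $\nabla_{22}$. Hence $H$ and $\nabla$ have isomorphic cokernels. The cokernel of $\nabla$ is generated by the elements $a\in\mf g$, with the relations $a\partial+[x,a]=0$. This proves (c).
\end{proof}

\subsection{Descent of the connection}

From now on $\mc F=\mb C\{y_1,\dots,y_m\}$ is a free field algebra, and
$$
L=\mc W(\mf g,f)\boxtimes\mc F=\mb C\langle q_1,\dots,q_\ell,y_1,\dots,y_m\rangle\,.
$$
We call a differential subfield $Z\subset L$ a \emph{field of definition} of $\nabla$ if there is a $Z$-subspace $\mf m\subset\mf g_L$ such that
\begin{equation}\label{eq:form}
\mf m\otimes_ZL=\mf g_L\,,\qquad\nabla\mf m\subset\mf m\,,\qquad(\mf m|\mf m)\subset Z\,.
\end{equation}

\begin{proposition}\label{prop:descent}
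Let $Z\subset L$ be as in (ii) or (iii) of Theorem \ref{thm:main}. Then $\nabla$ has a field of definition of differential transcendence degree $\dtr Z$.
\end{proposition}

\begin{proof}
In both cases Proposition \ref{prop:coker}(a),(b) shows that $M(L)$ is obtained by extension of scalars from a finitely generated $Z[\partial]$-module. In case (ii) we use here that the Hamiltonian operator of $\mc F'$ has coefficients in $\mb C\subset Z$. Replace $Z$ by the field of all elements of $L$ which are differentially algebraic over it. This does not change $\dtr Z$.

If $N$ is a finite-dimensional module with connection over $Z$, then every horizontal vector of $N_L$ lies in $N$. Indeed, its coordinates satisfy a first order linear system over $Z$, so they are differentially algebraic over $Z$.

The torsion submodule of $M(L)$ has the form $(M_0)_L$, with $M_0$ finite-dimensional over $Z$. By Proposition \ref{prop:coker}(b),(c), it has $\mf g_L$ as a direct summand. The corresponding projection is a horizontal vector of $(M_0\otimes M_0^*)_L$, so it is defined over $Z$. Let $\mf m$ be its image in $M_0$. The form $(\cdot|\cdot)$ is a horizontal vector of $(\mf m^*\otimes\mf m^*)_L$, so it is defined over $Z$ as well.
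\end{proof}

\section{Quasi-classical limit of a field of definition}\label{sec:5}

\subsection{The Weyl group cover of the Slodowy slice}\label{sec:5.1}

Let $G$ be the adjoint group of $\mf g$. Fix a Cartan subalgebra $\mf t$ and a Borel subgroup $B$ whose Lie algebra contains it. Let $\Phi\subset\mf t^*$ be the root system and $W$ the Weyl group. Put
$$
\widetilde S=\{(z,\mf b)\in S\times G/B\mid z\in\mf b\}\,,
$$
and let $\mc S_f\subset\widetilde S$ be the Springer fiber, that is, the fiber over $f$. It is connected. By Slodowy's results, the natural map $\widetilde S\to\mf t$ is smooth and is a trivial $C^\infty$ fiber bundle, and the inclusion $\mc S_f\subset\widetilde S$ is a homotopy equivalence (\cite[5.3]{Slo80a}, \cite[\S4]{Slo80b}; see also \cite[\S5]{LNSS12}).

The part of $\widetilde S$ over the regular elements is
$$
X=X_f=S\times_{\mf t/W}\mf t^{\mathrm{reg}}\,.
$$
Hence $X$ is smooth and irreducible, and $X\to\mf t^{\mathrm{reg}}$ is smooth and surjective with irreducible fibers. The group $W$ acts on $X$ through the second factor, and $X$ is an \'etale Galois cover of the regular semisimple part of $S$. For $\alpha\in\Phi$, let $\mc L_\alpha\subset X\times\mf g$ be the line bundle whose fiber at $(z,t)$, where $z=\Ad(g)t$, is the image of the $\alpha$-root space under $\Ad(g)$. Then $w\mc L_\alpha=\mc L_{w\alpha}$, and $(\cdot|\cdot)$ trivializes $\mc L_\alpha\otimes\mc L_{-\alpha}$.

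\begin{theorem}\label{thm:limit}
Let $Z\subset L$ be a field of definition of $\nabla$. Then $\dtr Z\geq r$. If $\dtr Z=r$, then $[\mc L_\alpha]\in(1-w)\Pic X$ for all $\alpha\in\Phi$ and $w\in W$ such that $w\alpha=-\alpha$.
\end{theorem}

The proof takes up the rest of this section and uses two lemmas.

\subsection{Initial forms}

The comparison of two degree functions in the next proof is the usual argument that the spectral norm of a connection does not depend on the basis, cf.\ \cite[Ch.~6]{Ked10}.

\begin{lemma}\label{lem:initial}
Let $Z\subset L$ be a field of definition of $\nabla$. There are a differential subfield $\bar Z\subset L$ and a finite-dimensional $\bar Z$-subspace $\bar{\mf m}\subset\mf g_L$ such that:
\begin{enumerate}[(a)]
\item $\dtr\bar Z\leq\dtr Z$;
\item $[x,\bar{\mf m}]\subset\bar{\mf m}$ and $(\bar{\mf m}|\bar{\mf m})\subset\bar Z$;
\item the $\bar Z$-linear operator $\ad x|_{\bar{\mf m}}$ and the $L$-linear operator $\ad x$ on $\mf g_L$ have the same set of eigenvalues in an algebraic closure of $L$.
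\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be an indeterminate with $\partial\tau=0$. Define a differential homomorphism $L\to L(\tau)$, $a\mapsto a^\tau$, by $q_i^\tau=\tau^{j_i+2}q_i$ and $y_i^\tau=y_i$. Extend it to $\mf g_L$ by $b^\tau=\tau^{-j}b$ for $b\in\mf g_j$. It respects the Lie bracket and the bilinear form, and $x^\tau=\tau^2x$. For a non-zero element $v$ of $L$ or $\mf g_L$, define $\deg v\in\mb Z$ and $\ini v\neq0$ by the expansion at $\tau=\infty$:
$$
v^\tau=\tau^{\deg v}\big(\ini v+O(\tau^{-1})\big)\,.
$$
The element $\ini v$ is homogeneous, in the sense that $(\ini v)^\tau=\tau^{\deg v}\ini v$. If $\deg v\leq d$, let $\sigma_d(v)$ be the coefficient of $\tau^d$ in $v^\tau$. For $a\in L$ and $v\in\mf g_L$ of degree at most $d$, we have $\deg\partial a\leq d$, $\deg\nabla v\leq d+2$, and
\begin{equation}\label{eq:symbol}
\sigma_d(\partial a)=\partial\sigma_d(a)\,,\qquad\sigma_{d+2}(\nabla v)=[x,\sigma_d(v)]\,.
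\end{equation}

Let $\mf m$ be as in \eqref{eq:form}. Let $\gr Z\subset L$ and $\gr\mf m\subset\mf g_L$ be the $\mb C$-spans of the initial forms of the elements of $Z$ and of $\mf m$. Then $\gr Z$ is a graded differential ring in which every non-zero homogeneous element is invertible, and $\gr\mf m$ is a graded module over it. Put $\bar Z=\Frac\gr Z$ and $\bar{\mf m}=\bar Z\cdot\gr\mf m$. Part (b) follows from \eqref{eq:form} and \eqref{eq:symbol}.

Suppose that $a_1,\dots,a_k\in Z\setminus\{0\}$ satisfy a non-trivial differential polynomial relation. Give all derivatives of the $i$-th variable the weight $\deg a_i$. By \eqref{eq:symbol}, the part of highest weight of the relation is satisfied by the $\ini a_i$. A differential transcendence basis of $\bar Z$ can be chosen among initial forms, so (a) follows.

The module $\gr\mf m$ has a homogeneous basis $\{\ini v_i\}$, with $v_i\in\mf m$. Put $d_i=\deg v_i$. Then
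\begin{equation}\label{eq:orth}
\deg\textstyle\sum_ia_iv_i=\max_i(\deg a_i+d_i)\qquad\text{for }a_i\in Z\,.
\end{equation}
In particular the $v_i$ are linearly independent over $Z$, so there are at most $\dim\mf g$ of them. By subtracting their $Z$-linear combinations, we can make the degree of any element of $\mf m$ arbitrarily small. An $L$-linear functional on $\mf g_L$ raises degrees by a bounded amount, so if it kills all $v_i$, then it kills $\mf m$ and is zero. Hence the $v_i$ form a basis of $\mf g_L$ over $L$, and of $\mf m$ over $Z$.

Write $\nabla v_j=\sum_iA_{ij}v_i$ with $A_{ij}\in Z$. By \eqref{eq:orth}, $\deg A_{ij}\leq d_j-d_i+2$. Let $\bar A_{ij}=\sigma_{d_j-d_i+2}(A_{ij})$. By \eqref{eq:symbol}, $\bar A$ is the matrix of $\ad x|_{\bar{\mf m}}$ in the $\bar Z$-basis $\{\ini v_i\}$.

Define a second degree function $\deg'$ on $\mf g_L$ by the right-hand side of \eqref{eq:orth}, now with $a_i\in L$. The difference $\deg-\deg'$ is bounded. The operator $\nabla$ raises $\deg'$ by at most $2$, and acts on the corresponding leading coefficients by the matrix $\bar A$.

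Let $R(T)=T^k+\sum_{i=1}^kc_iT^{k-i}$, with $c_i\in L$ homogeneous of degree $2i$. The operator $R(\nabla)$ raises both degree functions by at most $2k$, and acts on leading coefficients by $R(\ad x)$ and $R(\bar A)$ respectively. The sequence
$$
\theta(n)=\sup_{v\neq0}\big(\deg R(\nabla)^nv-\deg v\big)-2kn
$$
is non-positive and subadditive, and $\theta(n)<0$ exactly when $R(\ad x)^n=0$. So $R(\ad x)$ is nilpotent if and only if $\theta(n)\to-\infty$. The same holds for $R(\bar A)$, with $\deg'$ in place of $\deg$. Since $\deg-\deg'$ is bounded, $R(\ad x)$ is nilpotent if and only if $R(\bar A)$ is. Taking for $R$ the characteristic polynomials of $\ad x$ and of $\bar A$, we get (c).
\end{proof}

\subsection{Divisors of root vectors}

The field $L$ is purely transcendental over $\mb C(S)$, so $L'=L\otimes_{\mb C(S)}\mb C(X)$ is a field. It is a Galois extension of $L$ with group $W$, and $\partial$ extends to it uniquely. We regard the roots, and linear coordinates $t=(t_1,\dots,t_r)$ on $\mf t$, as elements of $L'$.

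\begin{lemma}\label{lem:alg}
The elements $t_1,\dots,t_r$ are differentially independent. An element of $L'$ which is differentially algebraic over $\mb C\langle t\rangle$ is algebraic over $\mb C\langle t\rangle$.
\end{lemma}

\begin{proof}
Complete $t$ to a transcendence basis $(t,s)$ of $\mb C(X)(y_1,\dots,y_m)$. The Jacobian matrix of $(t,s)$ with respect to $(q,y)$ is invertible. By induction on the order, the derivatives of $(t,s)$ of all orders form a transcendence basis of $L'$. This proves the first claim.

Let $c\in L'$ be transcendental over $\mb C\langle t\rangle$. Take the largest $n$ such that $\partial c/\partial s_i^{(n)}\neq0$ for some $i$. For this $i$ and every $j\geq0$, we have $\partial c^{(j)}/\partial s_i^{(n+j)}=\partial c/\partial s_i^{(n)}\neq0$, while $\partial/\partial s_i^{(n+j)}$ kills $c,\dots,c^{(j-1)}$. Hence $c,c',c'',\dots$ are algebraically independent over $\mb C\langle t\rangle$.
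\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\bar Z$ and $\bar{\mf m}$ be given by Lemma \ref{lem:initial}. The operator $\ad x$ is diagonalizable over $L'$. Its non-zero eigenvalues are the roots $\alpha\in\Phi$, and the $\alpha$-eigenspace is the generic fiber of $\mc L_\alpha$, with scalars extended to $L'$. By Lemma \ref{lem:initial}(c), the field $E=\bar Z(\Phi)\subset L'$ is the splitting field over $\bar Z$ of the characteristic polynomial of $\ad x|_{\bar{\mf m}}$. It is a differential field containing $\mb C\langle t\rangle$. Therefore
$$
r\leq\dtr E=\dtr\bar Z\leq\dtr Z\,.
$$
Assume now that $\dtr Z=r$. Then $E$ is differentially algebraic over $\mb C\langle t\rangle$, hence algebraic over it, by Lemma \ref{lem:alg}.

Fix $\alpha\in\Phi$ and let $Q(T)=\prod_{\beta\in W\alpha}(T-\beta)$. An automorphism of $E$ over $\bar Z$ is $\mb C$-linear and permutes $\Phi$. So it induces an automorphism of the irreducible root system $\Phi$, and preserves the set $W\alpha$ of roots of the same length as $\alpha$. Hence $Q\in\bar Z[T]$. By Lemma \ref{lem:initial}(c), there is a non-zero $v\in\bar{\mf m}$ with $Q(\ad x)v=0$.

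Decompose $v=\sum_{\beta\in W\alpha}v_\beta$ into eigenvectors of $\ad x$ over $L'$. Since $v\in\mf g_L$, we have $wv_\beta=v_{w\beta}$ for all $w\in W$. In particular all $v_\beta$ are non-zero. Each $v_\beta$ is obtained from $v$ by applying a polynomial in $\ad x$ with coefficients in $\mb C(t)$. By Lemma \ref{lem:initial}(b),
$$
c=(v_\alpha|v_{-\alpha})
$$
is a non-zero element of $E$. Thus $c$ is algebraic over $\mb C\langle t\rangle$.

Choose $n$ so large that $v$ involves only derivatives of $q,y$ of order at most $n$, and that $c$ is algebraic over $\mb C(t,t',\dots,t^{(n)})$. Let $Y$ be the product of $X$ and the affine space with coordinates $q_i^{(k)}$, $1\leq k\leq n$, and $y_i^{(k)}$, $0\leq k\leq n$. The group $W$ acts on $Y$ through $X$, and $\Pic Y=\Pic X$. As $X\to S$ is \'etale, $Y$ is the product of the $n$-th jet space of $X$ and an affine space. Hence the map
$$
\pi=(t,t',\dots,t^{(n)}):\,Y\to\mf t^{\mathrm{reg}}\times\mf t^n
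$$
is smooth and surjective. Its fibers are iterated affine bundles over the fibers of $X\to\mf t^{\mathrm{reg}}$, so they are irreducible.

Call a prime divisor of $Y$ horizontal if it dominates the base of $\pi$. Every other prime divisor is the pullback of a prime divisor of the base. It is therefore principal, the base being open in an affine space. The valuation of a horizontal divisor is trivial on the function field of the base, hence it vanishes on $c$.

Let $w\alpha=-\alpha$. The vectors $v_\alpha$ and $v_{-\alpha}=wv_\alpha$ are rational sections of $\mc L_\alpha$ and $\mc L_{-\alpha}$ on $Y$, and
$$
\dv(v_\alpha)+w\dv(v_\alpha)=\dv(c)\,.
$$
So the horizontal part $D$ of $\dv(v_\alpha)$ satisfies $wD=-D$. Write $D=D_+-D_-$, where $D_\pm$ are effective and have no common components. Then $D_-=wD_+$, and $[\mc L_\alpha]=[D]=(1-w)[D_+]$.
\end{proof}

\section{Springer fibers and a parity obstruction}\label{sec:6}

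\begin{theorem}\label{thm:parity}
If $(\mf g,f)$ is not in the list \eqref{eq:list}, then there are $\alpha\in\Phi$ and $w\in W$ such that $w\alpha=-\alpha$ and
$$
c_1(\mc L_\alpha)\notin(1-w)H^2(X_f,\mb Z)\,.
$$
\end{theorem}

We first recall what we need about Springer fibers. Let $P$ be the weight lattice. The Chern classes of the homogeneous line bundles on $G/B$ give a map $\iota:P\to H^2(\widetilde S,\mb Z)=H^2(\mc S_f,\mb Z)$, such that $\iota(\alpha)|_X=c_1(\mc L_\alpha)$. For a simple root $\beta$, a \emph{line of type} $\beta$ is a fiber of the projection of $G/B$ to the corresponding partial flag variety. The degree of $\iota(\mu)$ on such a line in $\mc S_f$ is $-\langle\mu,\beta^\vee\rangle$. Let $C$ be the centralizer of $(e,h,f)$ in $G$. It acts on $H^2(\mc S_f,\mb Z)$ through its finite group of components $\Gamma$.

\begin{enumerate}[(S1)]
\item If $f$ is not principal, then it lies in the closure of the subregular orbit, and $\mc S_f$ contains a line of every type \cite[3.10]{Ste74}. In particular $\iota$ is injective.
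\item If $f$ is subregular, then $\mc S_f$ is a finite union of lines. There is exactly one line of type $\beta$ if $\beta$ is short, and $C$ permutes the lines of each type transitively \cite[6.3, 7.5]{Slo80a}.
\item If $\mf g$ is simply laced and $f$ is not principal, or if $\mf g$ is of type $B$ and $f$ is neither principal nor subregular, then $\iota$ induces an isomorphism $P\otimes\mb Q\to H^2(\mc S_f,\mb Q)$ \cite[Thm.~1.3]{LNSS12}.
\end{enumerate}

\begin{lemma}\label{lem:even}
Let $\alpha\in\Phi$, let $\beta$ be a simple root, and let $w\in W$ satisfy $w\alpha=-\alpha$ and $w\beta=-\beta$. Assume either that $(\mf g,f)$ is as in (S3), or that $f$ is subregular and $\beta$ is short. If $c_1(\mc L_\alpha)\in(1-w)H^2(X,\mb Z)$, then $\langle\alpha,\beta^\vee\rangle$ is even.
\end{lemma}

\begin{proof}
Let $X_t$ be the fiber of $X$ over $t\in\mf t^{\mathrm{reg}}$. Since $\widetilde S\to\mf t$ is a trivial bundle, restriction identifies $H^2(\widetilde S,\mb Z)$ with $H^2(X_t,\mb Z)$. We get a map
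$$
\rho:\,H^2(X,\mb Z)\to H^2(X_t,\mb Z)\simeq H^2(\widetilde S,\mb Z)=H^2(\mc S_f,\mb Z)\,.
$$
It does not depend on $t$, because $\mf t^{\mathrm{reg}}$ is connected. It is $C$-equivariant, and it is left inverse to restriction from $\widetilde S$ to $X$. Its kernel consists of the classes which vanish on all fibers, so it is $W$-stable. Hence $W$ acts on $H^2(\mc S_f,\mb Z)$, and $\rho$ is equivariant. This action commutes with $\Gamma$, since $W$ and $C$ commute on $X$. We have $\rho(c_1(\mc L_\gamma))=\iota(\gamma)$ for all roots $\gamma$, so $\iota\otimes\mb Q$ is $W$-equivariant.

Under either assumption,
$$
H^2(\mc S_f,\mb Q)^\Gamma=\iota(P\otimes\mb Q)\,.
$$
Indeed, the right-hand side is contained in the left-hand side and has dimension $r$ by (S1). Equality follows from (S3) in the first case and from (S2) in the second.

Now let $\iota(\alpha)=\xi-w\xi$ with $\xi\in H^2(\mc S_f,\mb Z)$. The average of $\xi$ over $\Gamma$ is $\iota(\mu)$ for some $\mu\in P\otimes\mb Q$, and then $\alpha=\mu-w\mu$. The classes $\xi$ and $\iota(\mu)$ have the same degree on a line of type $\beta$: in the first case they are equal over $\mb Q$, and in the second case the line is $C$-stable. Hence $\langle\mu,\beta^\vee\rangle\in\mb Z$, and
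$$
\langle\alpha,\beta^\vee\rangle=\langle\mu,\beta^\vee\rangle-\langle\mu,w^{-1}\beta^\vee\rangle=2\langle\mu,\beta^\vee\rangle
$$
is even.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $f$ lie in the closure of the orbit of a nilpotent element $f'$. If $c_1(\mc L_\alpha)\in(1-w)H^2(X_f,\mb Z)$, then the same holds on $X_{f'}$.
\end{lemma}

\begin{proof}
Let $S'$ be the Slodowy slice at $f'$. The action map $G\times S\to\mf g$ is smooth \cite[7.4]{Slo80a}. Its image is open, $G$-stable and contains $f$, so it contains $f'$. Hence on a neighborhood $U$ of $f'$ in $S'$ there are holomorphic maps $g:U\to G$ and $\varphi:U\to S$ with $z=\Ad(g(z))\varphi(z)$. Let $X_U\subset X_{f'}$ be the preimage of $U$. The map
$$
X_U\to X_f\,,\qquad(z,t)\mapsto(\varphi(z),t)\,,
$$
is $W$-equivariant, and $\Ad(g(z))$ identifies the pullback of $\mc L_\alpha$ with $\mc L_\alpha|_{X_U}$. So the assertion holds on $X_U$.

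The group $\mb R_{>0}$ acts on the coordinates $q_i$ of $S'$ with the positive weights $j_i+2$. Together with the action of weight $2$ on $\mf t$, this gives an action on $X_{f'}$. Take for $U$ a small ball in these coordinates. Every orbit in $X_{f'}$ meets the preimage of its boundary exactly once, so the $W$-equivariant inclusion $X_U\subset X_{f'}$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
In each case we choose adjacent simple roots $\alpha,\beta$ with $\langle\alpha,\beta^\vee\rangle$ odd, and an element $w$ which changes the sign of both.

In types $D_r$, $r\geq4$, and $E$, let $w$ be the longest element of the Weyl group of a subdiagram of type $D_4$, and let $\alpha,\beta$ be adjacent in this subdiagram. In type $B_r$, $r\geq2$, take $w=-1$, $\alpha=\alpha_2$ and $\beta=\alpha_1$. In these cases $(\mf g,f)$ is as in (S3) and $\langle\alpha,\beta^\vee\rangle=-1$, so Lemma \ref{lem:even} gives the claim.

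In types $C_r$, $r\geq3$, $F_4$ and $G_2$, we may assume that $f$ is subregular, by (S1) and Lemma \ref{lem:monotone}. Take $w=-1$. In types $C_r$ and $F_4$ let $\alpha,\beta$ be adjacent short simple roots, so that $\langle\alpha,\beta^\vee\rangle=-1$. In type $G_2$ let $\alpha$ be long and $\beta$ short, so that $\langle\alpha,\beta^\vee\rangle=-3$. Again Lemma \ref{lem:even} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:positive} says that (iv) implies (i). Condition (i) implies (ii) and (iii), with $\mc F=\mb C$ and $Z=\Frac\mc W(\mf g)$. Assume (ii) or (iii). By Proposition \ref{prop:descent} and Theorem \ref{thm:limit}, we have $\dtr Z=r$, and \eqref{eq:pic} holds whenever $w\alpha=-\alpha$. Taking first Chern classes and applying Theorem \ref{thm:parity}, we obtain (iv).
\end{proof}

\section{Examples: $\mf{sl}_2$ and $\mf{so}_5$}\label{sec:7}

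\subsection{The affine PVA of $\mf{sl}_2$}

Take the trace form and the standard basis $E,H,F$ of $\mf{sl}_2$. A single application of Lemma \ref{lem:split}(A), with $\mf n=0$, $u=E$ and $y=H/2$, gives the generators
$$
\gamma=E\,,\qquad\beta=\frac H{2E}-\frac{E'}{4E^2}\,,\qquad
T=EF+\frac14\Big(H-\frac{E'}E\Big)^2+\frac12\Big(H-\frac{E'}E\Big)'
$$
of $\Frac\mc V(\mf{sl}_2)$. The pair $\beta,\gamma$ satisfies \eqref{eq:bg} and commutes with $T$. Setting $E=1$ turns $T$ into the generator $F+\frac14H^2+\frac12H'$ of the Virasoro PVA $\mc W(\mf{sl}_2)$.

\subsection{The four $\mc W$-algebras of $\mf{so}_5$}

The nilpotent orbits of $\mf{so}_5$ have Jordan types $(5)$, $(3,1,1)$, $(2,2,1)$ and $(1^5)$, and the corresponding $\mc W$-algebras have $2$, $4$, $6$ and $10$ generators. The second one has field of fractions $\mc W(\mf{so}_5)\boxtimes\mc B_1$. For the last two, \eqref{eq:GK} fails. In any system of rational differential coordinates, even after adding free fields, the coefficients of their Hamiltonian operators include at least three differentially independent functions.

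\begin{thebibliography}{FORTW92}

\bibitem[Ada19]{Ada19} D.~Adamovi\'c, \emph{Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, Comm. Math. Phys. \textbf{366} (2019), 1025--1067.

\bibitem[AOV96]{AOV96} J.~Alev, A.~Ooms, M.~Van den Bergh, \emph{A class of counterexamples to the Gel'fand--Kirillov conjecture}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1709--1716.

\bibitem[BDSK09]{BDSK09} A.~Barakat, A.~De Sole, V.~G.~Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. \textbf{4} (2009), 141--252.

\bibitem[BN25]{BN25} D.~Butson, S.~Nair, \emph{Inverse Hamiltonian reduction for affine W-algebras in type A}, preprint, 2025.

\bibitem[CKPR11]{CKPR11} J.-L.~Colliot-Th\'el\`ene, B.~Kunyavski\u\i, V.~L.~Popov, Z.~Reichstein, \emph{Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?}, Compos. Math. \textbf{147} (2011), 428--466.

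\bibitem[DSKV13]{DSKV13} A.~De Sole, V.~G.~Kac, D.~Valeri, \emph{Classical $\mc W$-algebras and generalized Drinfeld--Sokolov bi-Hamiltonian systems within the theory of Poisson vertex algebras}, Comm. Math. Phys. \textbf{323} (2013), 663--711.

\bibitem[DSKV16]{DSKV16} A.~De Sole, V.~G.~Kac, D.~Valeri, \emph{A new scheme of integrability for (bi)Hamiltonian PDE}, Comm. Math. Phys. \textbf{347} (2016), 449--488.

\bibitem[Din14]{Din14} Y.~I.~Dinar, \emph{$W$-algebras and the equivalence of bihamiltonian, Drinfeld--Sokolov and Dirac reductions}, J. Geom. Phys. \textbf{84} (2014), 30--42; arXiv:0911.2116.

\bibitem[DS85]{DS85} V.~G.~Drinfeld, V.~V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[FKN24]{FKN24} J.~Fasquel, V.~Kovalchuk, S.~Nakatsuka, \emph{On Virasoro-type reductions and inverse Hamiltonian reductions for $W$-algebras and $W_\infty$-algebras}, arXiv:2411.10694.

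\bibitem[FN23]{FN23} J.~Fasquel, S.~Nakatsuka, \emph{Orthosymplectic Feigin--Semikhatov duality}, arXiv:2307.14574.

\bibitem[FORTW92]{FORTW92} L.~Feh\'er, L.~O'Raifeartaigh, P.~Ruelle, I.~Tsutsui, A.~Wipf, \emph{On Hamiltonian reductions of the Wess--Zumino--Novikov--Witten theories}, Phys. Rep. \textbf{222} (1992), 1--64.

\bibitem[Feh21]{Feh21} Z.~Fehily, \emph{Subregular W-algebras of type A}, arXiv:2111.05536.

\bibitem[Feh23]{Feh23} Z.~Fehily, \emph{Inverse reduction for hook-type W-algebras}, arXiv:2306.14673.

\bibitem[FMO10]{FMO10} V.~Futorny, A.~Molev, S.~Ovsienko, \emph{The Gelfand--Kirillov conjecture and Gelfand--Tsetlin modules for finite $W$-algebras}, Adv. Math. \textbf{223} (2010), 773--796.

\bibitem[GK66]{GK66} I.~M.~Gelfand, A.~A.~Kirillov, \emph{Sur les corps li\'es aux alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{31} (1966), 5--19.

\bibitem[GKR]{GKR} \emph{The Gelfand--Kirillov problem for reductive Lie algebras}, preprint, arXiv:2612.49999.

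\bibitem[GJ24]{GJ24} N.~Genra, T.~Juillard, \emph{Reduction by stages for finite W-algebras}, Math. Z. \textbf{308} (2024).

\bibitem[GRS11]{GRS11} D.~Ginzburg, S.~Rallis, D.~Soudry, \emph{The descent map from automorphic representations of $GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[Ked10]{Ked10} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[LNSS12]{LNSS12} M.~Lehn, Y.~Namikawa, Ch.~Sorger, D.~van Straten, \emph{Slodowy slices and universal Poisson deformations}, Compos. Math. \textbf{148} (2012), 121--144; arXiv:1002.4107.

\bibitem[MR97]{MR97} J.~O.~Madsen, E.~Ragoucy, \emph{Secondary quantum Hamiltonian reductions}, Comm. Math. Phys. \textbf{185} (1997), 509--541.

\bibitem[Pet15]{Pet15} A.~Petukhov, \emph{On Gelfand--Kirillov conjecture for some W-algebras}, arXiv:1509.06280.

\bibitem[Pre10]{Pre10} A.~Premet, \emph{Modular Lie algebras and the Gelfand--Kirillov conjecture}, Invent. Math. \textbf{181} (2010), 395--420.

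\bibitem[Sem94]{Sem94} A.~M.~Semikhatov, \emph{Inverting the Hamiltonian reduction in string theory}, arXiv:hep-th/9410109.

\bibitem[Slo80a]{Slo80a} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem[Slo80b]{Slo80b} P.~Slodowy, \emph{Four lectures on simple groups and singularities}, Comm. Math. Inst. Rijksuniv. Utrecht \textbf{11}, 1980.

\bibitem[Ste74]{Ste74} R.~Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in Math. \textbf{366}, Springer, 1974.

\bibitem[Tsu22]{Tsu22} M.~C.~Tsui, \emph{Simplifying matrix differential equations with general coefficients}, arXiv:2201.05941.

\end{thebibliography}

\end{document}
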